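\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Type II blow-up with prescribed scale]{A short construction of type II blow-up for the energy critical heat equation in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
\[
u_t=\Delta u+u^5\ \text{ in }\R^3\times(0,T),\qquad u(\cdot,0)=u_0\ \text{ in }\R^3.
\]
Del Pino, Musso, Wei, Zhang and Zhou proved that it has solutions with $\|u(\cdot,t)\|_{L^\infty}\sim(T-t)^{-k}$ for every positive integer $k$. We give a short, self-contained proof of their theorem. The scale of the bubble is fixed in advance as a multiple of $(T-t)^{2k}$, and the remainder is found from one energy identity and the contraction principle.
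\end{abstract}

\maketitle

\section{Introduction}

A solution of the Fujita equation
\[
u_t=\Delta u+|u|^{p-1}u\quad\text{in }\R^n\times(0,T),\qquad p>1,
\]
blows up at time $T$ when its supremum norm becomes unbounded as $t\to T$. The blow-up is of \emph{type I} if $(T-t)^{\frac1{p-1}}\|u(\cdot,t)\|_{L^\infty}$ stays bounded, and of \emph{type II} otherwise. Below the Sobolev exponent $p_S=\frac{n+2}{n-2}$ only type I occurs \cite{gk,gms}. The first type II solutions were found by Herrero and Vel\'azquez \cite{hv}, above the Joseph--Lundgren exponent. The book \cite{qs} gives an account of the subject.

For $p=p_S$ and $3\le n\le6$, Filippas, Herrero and Vel\'azquez \cite{fhv} predicted type II blow-up by matched asymptotics. Such solutions were constructed in \cite{schweyer,lsw} for $n=4$, in \cite{dmw5,ha1} for $n=5$, and in \cite{ha2} for $n=6$. This paper concerns the case $n=3$, that is,
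\begin{equation}\label{F}
u_t=\Delta u+u^5\ \text{ in }\R^3\times(0,T),\qquad u(\cdot,0)=u_0\ \text{ in }\R^3,
\end{equation}
which was settled by del Pino, Musso, Wei, Zhang and Zhou \cite{dmwzz}. More recently, Kim excluded bubble trees for radial $\dot H^1$-bounded solutions of \eqref{F} \cite{kim1}, and obtained the analogous blow-up rates for the Schr\"odinger equation by modulation analysis \cite{kim2}.

Our aim is a simpler proof of the main theorem of \cite{dmwzz}. Let $w(y)=3^{\frac14}(1+|y|^2)^{-\frac12}$, and let $J$ be the smooth radial solution of
\begin{equation}\label{eqJ}
\Delta J+5w^4J+\tfrac12y\cdot\nabla w+\tfrac14w=0,\qquad J(0)=0.
\end{equation}
Let $H_{2k}$ be the Hermite polynomial of degree $2k$ and $C_k=\frac{(-1)^kk!\sqrt3}{(2k)!}$, so that
\begin{equation}\label{hermite}
C_kH_{2k}\Big(\frac z2\Big)=\sqrt3\sum_{j=0}^k\frac{(-1)^jk!}{(k-j)!}\,\frac{z^{2j}}{(2j)!}.
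\end{equation}
Fix a smooth function $0\le\eta\le1$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$.

\begin{theorem}\label{teo1}
Let $k\in\Z_+$, $A>0$ and $0<a<k-\frac12$. For every sufficiently small $T>0$ there is a radial $u_0\in C^2_c(\R^3)$ such that the solution of \eqref{F} blows up at time $T$ and, with $z=|x|/\sqrt{T-t}$,
\begin{equation}\label{expansion}
\begin{aligned}
u(x,t)={}&\eta(z)\Big[\mu^{-\frac12}w\Big(\frac x\mu\Big)+2\mu'\mu^{\frac12}J\Big(\frac x\mu\Big)\Big]\\
&+(1-\eta(z))\,\eta(z)\,A^{\frac12}\frac{(T-t)^k}{|x|}\,C_kH_{2k}\Big(\frac z2\Big)+\theta(x,t),
\end{aligned}
\end{equation}
where
\[
\mu(t)=3^{\frac12}A(T-t)^{2k},\qquad \|\theta\|_{L^\infty(\R^3\times(0,T))}\le T^a.
\]
Moreover $\|u(\cdot,t)\|_{L^\infty}=A^{-\frac12}(T-t)^{-k}+O(T^a)$, so the blow-up is of type II. As $t\to T$,
\begin{equation}\label{selfsim}
(T-t)^{-k}|x|\,u(x,t)\to A^{\frac12}C_kH_{2k}(z/2)\quad\text{locally uniformly for }z\in(0,\infty).
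\end{equation}
\end{theorem}

This contains \cite[Theorem 1]{dmwzz}, where $\mu(t)\sim3^{\frac12}A(T-t)^{2k}$ and $a$ is some positive number. The Hermite term appears there without the factor $A^{\frac12}$. Since that term is $O(T^{k-\frac12})$, our proof gives \eqref{expansion} with or without the factor.

\medskip

The proof in \cite{dmwzz} uses inner--outer gluing. It couples an inner problem, treated by the linear theory of \cite{dmw3}, with an outer problem and with a nonlocal equation of order $\frac12$ for the correction to $\mu$. The system is then solved by Schauder's theorem. Here $\mu$ is not corrected, and there is one equation for one unknown. Two observations make this possible. Write $\ep=\mu/\sqrt{T-t}$.

First, $|x|u$ solves a heat equation on the half-line. Matching the inner expansion with a heat polynomial that has an \emph{odd} part as well as an even part lowers the relative error to $\ep^2$, up to logarithms. This is small enough for the nonlinear terms to be treated as a perturbation.

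Second, in self-similar variables the linearized operator $L(\tau)$ is self-adjoint. For a suitable time weight it is uniformly invertible, and $\langle\dot Lf,f\rangle$ is much smaller than $\|Lf\|^2$. The linear theory then reduces to expanding the square $\|f_\tau+Lf\|^2$. All unstable directions, at both scales, are removed by one finite-dimensional choice of the initial datum.

\medskip

Several ingredients come from earlier work. The leading terms of the ansatz are those of \cite{fhv,dmwzz}, and \cite{dmwzz} also adjusts finitely many parameters in the initial datum. The idea of prescribing the scale and improving the ansatz instead of modulating is that of Krieger, Schlag and Tataru \cite{kst}; see \cite{op} for the Schr\"odinger equation in $\R^3$. The spectral study of a concentrating linearized operator in self-similar variables is developed in \cite{hr,cmr,cgmn}, where the eigenfunctions are constructed. We need only a spectral gap. It reflects the known fact that a shrinking potential with a zero resonance acts in the limit as a point interaction \cite{aghh}. Expanding $\|f_\tau+Lf\|^2$ for a family of self-adjoint operators is a classical device; see for instance \cite{rs}. No result of these papers is used below. We rely only on standard facts about linear heat equations and the harmonic oscillator.

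Section \ref{sec-approx} constructs the approximate solution, Section \ref{sec-linear} solves the linear problem, and Section \ref{sec-nonlinear} proves Theorem \ref{teo1}. Two lemmas on ordinary differential operators are proved in the Appendix.

\section{Approximate solution and matching}\label{sec-approx}

We fix $k$ and $A$, take $T$ small, and set
\[
s=T-t,\quad \tau=-\log s,\quad r=|x|,\quad z=\frac r{\sqrt s},\quad \mu=3^{\frac12}As^{2k},\quad \beta=\mu^{\frac12},\quad y=\frac r\mu,\quad \ep=\frac\mu{\sqrt s}.
\]
Thus $\tau\ge\tau_0:=-\log T$, $\ep=3^{\frac12}Ae^{-(2k-\frac12)\tau}$, $y=z/\ep$ and $\beta^4=s\ep^2$. The constants implied by $\lesssim$ and $O(\cdot)$ are independent of $t$ and $T$. The letter $M$ denotes an exponent that depends only on $k$ and may increase from line to line. We write
\[
W=\mu^{-\frac12}w(x/\mu)=3^{\frac14}\beta(\mu^2+r^2)^{-\frac12},\qquad S(u)=-u_t+\Delta u+u^5.
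\]

\subsection{The inner approximation}

For a radial function $u=3^{\frac14}v/r$ we have
\[
rS(u)=3^{\frac14}\mathcal E(v),\qquad \mathcal E(v):=-v_t+v_{rr}+3r^{-4}v^5.
\]
The bubble $W$ corresponds to $v=\beta V(y)$. Here $V$, the associated potential $q$ and the scaling mode $Z$ are
\[
V=\frac y{(1+y^2)^{\frac12}},\qquad q=\frac{15V^4}{y^4}=\frac{15}{(1+y^2)^2},\qquad Z=V-2yV'=\frac{y(y^2-1)}{(1+y^2)^{\frac32}}.
\]
They satisfy $Z''+qZ=0$ and $\pp_t(\beta V(y))=\beta'Z(y)$. Also $Z'(0)=-1$, $|Z|\le1$ and $Z=1+O((1+y)^{-2})$. We put
\[
q_\ep(z)=\ep^{-2}q(z/\ep)=5sW^4,\qquad Z_\ep(z)=Z(z/\ep),\qquad\text{so that}\quad q_\ep\lesssim\frac{\ep^2}{(z+\ep)^4}.
\]

\begin{lemma}\label{lem-ode}
If $\psi''+q_\ep\psi=g$ and $\psi(0)=\psi'(0)=0$, then $|\psi(z)|\le e^{15/2}z\int_0^z|g|$. This holds for every $\ep>0$.
\end{lemma}

Let $K$ be the solution of $K''+qK=Z$ with $K(0)=K'(0)=0$. It is smooth and odd, and comparison with \eqref{eqJ} gives $yJ=\frac14 3^{\frac14}K$. By Lemma \ref{lem-ode}, $|K|\lesssim y^2$, and hence $K''=1+O((1+y)^{-2})$. Integrating twice, with $c=\int_0^\infty(K''-1)\,dy$, we get
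\begin{equation}\label{K}
K=\tfrac12y^2+cy+\tilde K,\qquad |\tilde K|+|y\tilde K'|\lesssim\log(2+y).
\end{equation}
The inner approximation is
\[
v_{in}=\beta V(y)+\beta'\mu^2K(y).
\]
The function $3^{\frac14}v_{in}/r$ is exactly the bracket in \eqref{expansion}.

\subsection{Matching with a heat polynomial}

By \eqref{K}, for large $y$ the function $v_{in}$ is close to
\[
v_c=\beta+\beta'\mu^2\big(\tfrac12y^2+cy\big)=\beta+\sigma r+\tfrac12\beta'r^2,\qquad\sigma:=c\beta'\mu.
\]
Both $\beta$ and $\sigma$ are monomials in $T-t$. So the sum
\begin{equation}\label{vout}
v_{out}=\sum_{j\ge0}\Big(\beta^{(j)}(t)\frac{r^{2j}}{(2j)!}+\sigma^{(j)}(t)\frac{r^{2j+1}}{(2j+1)!}\Big)
\end{equation}
is finite. It solves $v_t=v_{rr}$, and its terms of degree at most two in $r$ add up to $v_c$. By \eqref{hermite}, its even part is $3^{-\frac12}\beta C_kH_{2k}(z/2)$. We define
\[
R=v_{out}-v_c,\qquad v_*=v_{in}+R,\qquad U=3^{\frac14}\,\eta\Big(\frac z\tau\Big)\frac{v_*}r.
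\]
Since $R/r$ is a polynomial in $r$ divisible by $r^2$, the function $U$ is $C^2$ in $x$ and $C^1$ in $t$ on $\R^3\times[0,T)$. It vanishes for $z\ge2\tau$.

\subsection{Error of the approximation}

\begin{lemma}\label{lem-error}
We have
\begin{align}
|U-W|&\lesssim\tau^M\beta s^{-\frac12}\min\{z,1\},\label{UW}\\
r|S(U)|&\lesssim\tau^M\beta s^{-1}\big(\ep^2+\one_{\{z\ge\tau\}}\big)\one_{\{z\le2\tau\}}.\label{SU}
\end{align}
\end{lemma}

\begin{proof}
Let $z\le2\tau$ and $D=v_*-\beta V=\beta'\mu^2K+R$. The two terms of index $j$ in \eqref{vout} are $O(\beta z^{2j})$ and $O(\beta\ep z^{2j+1})$. Together with $|K|\lesssim y^2$, this gives
\begin{equation}\label{RD}
|R|\lesssim\tau^M\beta z^3(z+\ep),\qquad |D|\lesssim\tau^M\beta z^2.
\end{equation}
Now \eqref{UW} follows, because $W\lesssim\beta s^{-\frac12}$ for $z\ge1$.

To compute $\mathcal E(v_*)$ we use the identities
\[
\mathcal E(\beta V)=-\beta'Z,\qquad(\pp_r^2+s^{-1}q_\ep)(\beta'\mu^2K)=\beta'Z,\qquad R_{rr}-R_t=\pp_t\big[\beta'\mu^2(\tfrac12y^2+cy)\big].
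\]
They yield
\[
\mathcal E(v_*)=-\pp_t\big[\beta'\mu^2\tilde K(y)\big]+s^{-1}q_\ep R+3r^{-4}\big[(\beta V+D)^5-(\beta V)^5-5(\beta V)^4D\big].
\]
By \eqref{K}, the first term is $O(\beta s^{-1}\ep^2\log(2+y))$, and $\log(2+y)\lesssim\tau$. By \eqref{RD}, the second is $O(\tau^M\beta s^{-1}\ep^2)$. The third is bounded by a multiple of
\[
r^{-4}(\beta^3D^2+|D|^5)\lesssim\tau^M\beta^5s^{-2}=\tau^M\beta s^{-1}\ep^2.
\]
Finally, for $\chi=\eta(z/\tau)$,
\[
\mathcal E(\chi v_*)-\chi\mathcal E(v_*)=(\chi_{rr}-\chi_t)v_*+2\chi_r\pp_rv_*+3(\chi^5-\chi)r^{-4}v_*^5.
\]
This is supported in $\tau\le z\le2\tau$. There we have $|\chi_{rr}|+|\chi_t|+\chi_r^2\lesssim s^{-1}$ and $|v_*|+\sqrt s\,|\pp_rv_*|\lesssim\tau^M\beta$, so it is $O(\tau^M\beta s^{-1})$.
\end{proof}

\section{Linear theory}\label{sec-linear}

In this section we consider
\begin{equation}\label{lin}
\phi_t=\Delta\phi+5W^4\phi+g\ \text{ in }\R^3\times(0,T),\qquad\phi(\cdot,0)=\phi_0.
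\end{equation}
We call a function \emph{admissible} if it is radial, measurable, and bounded on $\R^3\times(0,T')$ for every $T'<T$. For admissible $g$ and radial $\phi_0\in C_c^\infty(\R^3)$, problem \eqref{lin} has a unique admissible solution in the sense of Duhamel's formula. We shall choose $\phi_0$ so that this solution is small near $(0,T)$.

\subsection{The linearized operator}

To a radial function $\phi(x,t)$ we associate
\[
\hat\phi(z,\tau)=\frac{re^{-z^2/8}}{\beta\ep^{15/8}}\,\phi(x,t).
\]
The exponent $\frac{15}8$ is taken below $2$ because of \eqref{SU}, and above $\frac74$ because of the nonlinear terms. The denominator is a constant multiple of $s^\gamma$, where
\[
\gamma=k+\tfrac{15}{16}(4k-1)\notin\Z.
\]
The equation in \eqref{lin} becomes
\begin{equation}\label{linss}
\hat\phi_\tau+L\hat\phi=s\hat g,\qquad L=L(\tau):=-\pp_z^2+P-q_\ep,\qquad P(z):=\frac{z^2}{16}-\frac14-\gamma.
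\end{equation}

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $L^2((0,\infty),dz)$. By odd reflection, $L$ is a bounded perturbation of a harmonic oscillator. So it is self-adjoint, bounded below and has compact resolvent, with domain
\[
\mathcal D=\{f\in H^2(0,\infty):\ f(0)=0,\ z^2f\in L^2\}.
\]
The standard estimate for the oscillator gives
\begin{equation}\label{osc}
\|f''\|\lesssim\|Lf\|+\|q_\ep f\|+\|f\|,\qquad f\in\mathcal D.
\end{equation}
The derivative $\dot L=\frac{dL}{d\tau}$ is multiplication by $(4k-1)\frac{z^2-\ep^2}{z^2+\ep^2}q_\ep$.

\begin{lemma}\label{lem-gap}
If $T$ is small, then for all $\tau\ge\tau_0$ and $f\in\mathcal D$,
\begin{align}
\|f\|+\|f\|_{L^\infty(0,1)}+\ep^{\frac32}\|f''\|&\lesssim\|Lf\|,\label{gap}\\
|\langle\dot Lf,f\rangle|&\lesssim\ep^{\frac12}\|Lf\|^2.\label{slow}
\end{align}
\end{lemma}

\subsection{The evolution problem}

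We use the norms
\[
\|g\|_{**}=\Big(\int_{\tau_0}^\infty\|s\hat g\|^2d\tau\Big)^{\frac12},\qquad
\|\phi\|_*=\Big(\int_{\tau_0}^\infty\|L\hat\phi\|^2d\tau\Big)^{\frac12}+\operatorname*{ess\,sup}_{\tau>\tau_0}\ep^{\frac34}\|\hat\phi_z\|.
\]

\begin{prop}\label{prop-lin}
Let $T$ be small. For every admissible $g$ with $\|g\|_{**}<\infty$ there is a radial $\phi_0\in C_c^\infty(\R^3)$, depending linearly on $g$, such that the solution $\phi=:\mathcal T[g]$ of \eqref{lin} satisfies
\[
\|\phi\|_*+T^{\frac12-k}\|\phi_0\|_{L^\infty}\lesssim\|g\|_{**}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: the initial data.} Let $Q_\tau(f)=\int_0^\infty(f_z^2+(P-q_\ep)f^2)\,dz$ be the quadratic form of $L(\tau)$. Let $E(\tau)$ be the span of the eigenfunctions with negative eigenvalues. By \eqref{gap}, there is $c_0>0$, independent of $T$, such that no eigenvalue lies in $(-c_0,c_0)$. The eigenvalues are continuous in $\tau$, so $\dim E(\tau)$ is finite and constant.

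Take smooth functions with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ on $[0,\ell]$, $\chi_1=0$ on $[2\ell,\infty)$ and $|\chi_i'|\lesssim1/\ell$. Fix $\ell$, independently of $T$, so large that $P\ge q_\ep$ on $[\ell,\infty)$ and $\chi_1'^2+\chi_2'^2\le c_0/2$. For $h\in E(\tau_0)$, the usual localization identity gives
\begin{equation}\label{ims}
Q_{\tau_0}(\chi_1h)\le Q_{\tau_0}(\chi_1h)+Q_{\tau_0}(\chi_2h)=Q_{\tau_0}(h)+\int_0^\infty(\chi_1'^2+\chi_2'^2)h^2\le-\frac{c_0}2\|h\|^2.
\end{equation}
We define $\phi_0$ by $\hat\phi(\cdot,\tau_0)=\chi_1h$, with $h\in E(\tau_0)$ to be chosen. The odd extension of $h$ is smooth, so $\phi_0\in C_c^\infty(\R^3)$.

\emph{Step 2: the energy estimate.} Let $f=\hat\phi$. For $T'<T$, local parabolic estimates bound $\phi_t$, $\nabla\phi$ and $D^2\phi$ in $L^2(B_1(x_0)\times(0,T'))$, uniformly in $x_0$. Because of the Gaussian factor,
\[
f\in H^1(\tau_0,\tau_1;L^2)\cap L^2(\tau_0,\tau_1;\mathcal D)\quad\text{for every }\tau_1<\infty.
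\]
Hence $Q_\tau(f)$ and $\|f_z\|^2$ are locally absolutely continuous in $\tau$, and \eqref{linss} gives
\[
\|s\hat g\|^2=\|f_\tau+Lf\|^2=\|f_\tau\|^2+\|Lf\|^2+\frac d{d\tau}Q_\tau(f)-\langle\dot Lf,f\rangle.
\]
We integrate and use \eqref{slow} and \eqref{ims}. For small $T$ and every $\tau_1>\tau_0$ we obtain
\begin{equation}\label{energy}
\frac{c_0}2\|h\|^2+\int_{\tau_0}^{\tau_1}\Big(\|f_\tau\|^2+\frac12\|Lf\|^2\Big)d\tau+Q_{\tau_1}(f(\tau_1))\le\|g\|_{**}^2.
\end{equation}

\emph{Step 3: the choice of $h$.} Consider the affine map that sends $h\in E(\tau_0)$ to the orthogonal projection of $f(\tau_1)$ on $E(\tau_1)$. When this projection vanishes, $Q_{\tau_1}(f(\tau_1))\ge0$. So \eqref{energy} with $g=0$ shows that the linear part of the map is injective. The dimensions agree, so it is bijective, and the affine map has a zero $h_{\tau_1}$. By \eqref{energy}, $\|h_{\tau_1}\|\lesssim\|g\|_{**}$.

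Let $h$ be a limit point of $h_{\tau_1}$ as $\tau_1\to\infty$. The solution depends affinely on $h$, which lies in a finite-dimensional space. We may therefore pass to the limit in \eqref{energy} on each bounded interval, and get
\begin{equation}\label{energy2}
\|h\|^2+\int_{\tau_0}^\infty\big(\|f_\tau\|^2+\|Lf\|^2\big)d\tau\lesssim\|g\|_{**}^2.
\end{equation}
Only one $h$ makes this integral finite. Indeed, the difference $\bar f$ of two such solutions solves \eqref{linss} with $g=0$. By \eqref{gap}, $|Q_\tau(\bar f)|\lesssim\|L\bar f\|^2$, which tends to zero along a sequence $\tau\to\infty$. Then \eqref{energy} shows that the two values of $h$ coincide. It follows that $h$ is linear in $g$.

\emph{Step 4: the remaining bounds.} Let $F=\ep^{\frac32}\|f_z\|^2$. By \eqref{gap},
\[
F\le\ep^{\frac32}\|f\|\|f_{zz}\|\lesssim\|Lf\|^2,\qquad|\dot F|\lesssim F+\ep^{\frac32}\|f_{zz}\|\|f_\tau\|\lesssim\|Lf\|^2+\|f_\tau\|^2.
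\]
By \eqref{energy2}, $F$ is integrable and $\sup F\le\int_{\tau_0}^\infty|\dot F|\lesssim\|g\|_{**}^2$. This proves the bound for $\|\phi\|_*$.

Now let $\tau=\tau_0$. Since $L\ge-C\ep^{-2}$ and $h\in E(\tau_0)$, we have $\|Lh\|\lesssim\ep^{-2}\|h\|$. So $\|h''\|\lesssim\ep^{-2}\|h\|$ by \eqref{osc}, and $\|h'\|_{L^\infty}\lesssim\|h\|^{\frac14}\|h''\|^{\frac34}\lesssim\ep^{-\frac32}\|h\|$. Since $\phi_0$ is supported in $z\le2\ell$,
\[
|\phi_0|\lesssim\beta\ep^{\frac{15}8}T^{-\frac12}\frac{|h(z)|}z\lesssim T^{k-\frac12}\ep^{\frac38}\|h\|\lesssim T^{k-\frac12}\|g\|_{**}.\qedhere
\]
\end{proof}

\section{Solving the nonlinear problem}\label{sec-nonlinear}

The function $u=U+\phi$ solves the equation in \eqref{F} if $\phi$ solves \eqref{lin} with
\[
g=S(U)+N(\phi),\qquad N(\phi):=(U+\phi)^5-U^5-5W^4\phi.
\]
We therefore look for a fixed point of $\mathcal F(\phi):=\mathcal T[S(U)+N(\phi)]$ in the set
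\[
\mathcal B=\{\phi\text{ admissible}:\ \hat\phi(\cdot,\tau)\in\mathcal D\text{ for a.e. }\tau,\ \ \|\phi\|_*\le1,\ \ |\phi|\le1\}.
\]
Functions that agree almost everywhere are identified. By \eqref{gap}, $\mathcal B$ is complete for the distance $\|\phi_1-\phi_2\|_*$. For $\phi\in\mathcal B$ the function $S(U)+N(\phi)$ is admissible, and Hardy's inequality gives
\begin{equation}\label{hardy}
\|\hat\phi/z\|\le2\|\hat\phi_z\|\le2\ep^{-\frac34}.
\end{equation}
We take $T$ so small that $|U-W|\le1$ everywhere and $W\le1$ for $z\ge1$.

\subsection{Estimate of the right hand side}

\begin{lemma}\label{lem-rhs}
As $T\to0$, uniformly in $\phi_1,\phi_2\in\mathcal B$,
\[
\|S(U)\|_{**}=o(1),\qquad\|N(\phi_1)-N(\phi_2)\|_{**}\le o(1)\,\|\phi_1-\phi_2\|_*.
\]
\end{lemma}

\begin{proof}
By \eqref{SU},
\[
\|s\,\widehat{S(U)}\|\lesssim\tau^M\ep^{-\frac{15}8}\big(\ep^2+e^{-\tau^2/8}\big)\lesssim\tau^M\ep^{\frac18}.
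\]
The right side decays exponentially in $\tau$, which proves the first claim.

Let $d=|U-W|+|\phi_1|+|\phi_2|\le3$. By the mean value theorem,
\[
|N(\phi_1)-N(\phi_2)|\lesssim(W^3d+d^4)|\phi_1-\phi_2|\lesssim\big(1+W^3d\,\one_{\{z\le1\}}\big)|\phi_1-\phi_2|.
\]
For $z\le1$ we use \eqref{UW}, the bound $W\lesssim\beta s^{-\frac12}(z+\ep)^{-1}$ and the identity $\beta^4=s\ep^2$ to get
\[
sW^3d\lesssim\frac{\ep^2}{(z+\ep)^3}\Big(\tau^Mz+\ep^{\frac{15}8}\,\frac{|\hat\phi_1|+|\hat\phi_2|}z\Big).
\]
By \eqref{hardy}, the norm of this function in $L^2(0,1)$ is $O(\tau^M\ep^{\frac12}+\ep^{-1+\frac{15}8-\frac34})=O(\ep^{\frac18})$. Hence, with $f=\hat\phi_1-\hat\phi_2$, estimate \eqref{gap} gives
\[
\big\|s\big(\widehat{N(\phi_1)}-\widehat{N(\phi_2)}\big)\big\|\lesssim s\|f\|+\ep^{\frac18}\|f\|_{L^\infty(0,1)}\lesssim(s+\ep^{\frac18})\|Lf\|.
\]
It remains to square and integrate in $\tau$.
\end{proof}

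\subsection{The fixed point}

Since $N(0)=0$, Proposition \ref{prop-lin} and Lemma \ref{lem-rhs} show that, for small $T$ and $\phi,\phi_1,\phi_2\in\mathcal B$,
\begin{equation}\label{contraction}
\|\mathcal F(\phi)\|_*\le1,\qquad\|\mathcal F(\phi_1)-\mathcal F(\phi_2)\|_*\le\tfrac12\|\phi_1-\phi_2\|_*.
\end{equation}
The next lemma provides the missing uniform bound.

\begin{lemma}\label{lem-sup}
For $\phi\in\mathcal B$ we have $\|\mathcal F(\phi)\|_{L^\infty}\lesssim T^{k-\frac12}|\log T|^M+T\|\phi\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Let $\psi=\mathcal F(\phi)$. Since $|N(\phi)|\lesssim(1+W^4)|\phi|$,
\[
|\psi_t-\Delta\psi|\lesssim|\phi|+|\psi|+G,\qquad G:=W^4(|\phi|+|\psi|)\one_{\{z\le1\}}+|S(U)|.
\]
By \eqref{contraction}, $\psi$ also satisfies \eqref{hardy}. Using $zq_\ep\lesssim\ep^{-1}$ and \eqref{SU}, we find
\[
\|G(\cdot,t)\|_{L^2(\R^3)}=\sqrt{4\pi}\,s^{\frac14}\|rG\|\lesssim\beta s^{-\frac34}\Big(\ep^{\frac78}\big(\|\hat\phi/z\|+\|\hat\psi/z\|\big)+\tau^M\Big)\lesssim\tau^Ms^{k-\frac34}\lesssim T^{k-\frac34}|\log T|^M.
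\]
The heat semigroup maps $L^2(\R^3)$ to $L^\infty$ with norm $O(t^{-\frac34})$, and $\|\psi(\cdot,0)\|_{L^\infty}\lesssim T^{k-\frac12}$ by Proposition \ref{prop-lin}. Duhamel's formula therefore gives
\[
\|\psi(\cdot,t)\|_{L^\infty}\lesssim T^{k-\frac12}|\log T|^M+T\|\phi\|_{L^\infty}+\int_0^t\|\psi(\cdot,t')\|_{L^\infty}\,dt'.
\]
The left side is locally bounded on $[0,T)$, so Gronwall's lemma completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{teo1}}

For small $T$, \eqref{contraction} and Lemma \ref{lem-sup} show that $\mathcal F$ is a contraction of $\mathcal B$ into itself. Let $\phi$ be its fixed point. Then $u=U+\phi$ is an admissible solution of the integral form of \eqref{F}, with $u_0=U(\cdot,0)+\phi_0\in C_c^2(\R^3)$. Hence it is the classical solution on $[0,T)$.

Lemma \ref{lem-sup} applied to $\phi=\mathcal F(\phi)$, together with \eqref{UW}, gives
\[
\|u-W\|_{L^\infty(\R^3\times(0,T))}\lesssim T^{k-\frac12}|\log T|^M.
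\]
Since $\max_xW=A^{-\frac12}(T-t)^{-k}$, the solution blows up at time $T$ at the stated rate.

The function $\theta$ defined by \eqref{expansion} differs from $u-W$ by three terms: $(1-\eta(z))W$, the term containing $J$, and the Hermite term. The second has modulus $3^{\frac14}\eta(z)|\beta'\mu^2K|/r\lesssim\eta(z)\beta z/\sqrt s$. So all three are $O(s^{k-\frac12})$. As $a<k-\frac12$, we get $\|\theta\|_{L^\infty}\le T^a$ for small $T$.

Finally, let $z$ stay in a compact subset of $(0,\infty)$ and let $t\to T$. Then $|\hat\phi|\le\sqrt z\,\|\hat\phi_z\|\lesssim\ep^{-\frac34}$, so $r\phi=O(\beta\ep^{\frac98})$. Also
\[
v_*-v_{out}=\beta(V-1)+\beta'\mu^2\tilde K=O(\beta\ep^2\tau),
\]
and the odd part of $v_{out}$ is $O(\beta\ep)$. Therefore $ru=3^{-\frac14}\beta C_kH_{2k}(z/2)+O(\beta\ep)$, which gives \eqref{selfsim}. \qed

\appendix
\section{Proofs of the two technical lemmas}

\begin{proof}[Proof of Lemma \ref{lem-ode}]
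From $\psi(z)=\int_0^z(z-\xi)(g-q_\ep\psi)\,d\xi$ we get
\[
\frac{|\psi(z)|}z\le\int_0^z|g|\,d\xi+\int_0^z\xi q_\ep(\xi)\,\frac{|\psi(\xi)|}\xi\,d\xi.
\]
Since $\int_0^\infty\xi q_\ep\,d\xi=\frac{15}2$ for every $\ep$, the claim follows from Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-gap}]
Put $m=\|f\|+\|Lf\|$. We first prove \eqref{gap} and \eqref{slow} with $m$ in place of $\|Lf\|$, and then show that $m\lesssim\|Lf\|$.

\emph{Step 1.} Let $b=-\ep f'(0)$. The function $\psi=f-bZ_\ep$ has $\psi(0)=\psi'(0)=0$ and solves $\psi''+q_\ep\psi=Pf-Lf$. By Lemma \ref{lem-ode} and the Cauchy--Schwarz inequality,
\begin{equation}\label{near0}
|f-bZ_\ep|\lesssim mz^{\frac32}\quad\text{for }0\le z\le1.
\end{equation}
Since $\|Z_\ep\|_{L^2(0,1)}\to1$ as $\ep\to0$, it follows that $|b|\lesssim m$, and then $\|f\|_{L^\infty(0,1)}\lesssim m$. Consequently $\|q_\ep f\|\lesssim\ep^{-\frac32}m$, and \eqref{osc} gives $\|f''\|\lesssim\ep^{-\frac32}m$.

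\emph{Step 2.} We have
\[
\int_0^\infty\frac{z^2-\ep^2}{z^2+\ep^2}\,q_\ep Z_\ep^2\,dz=\frac{15}\ep\int_0^\infty\frac{y^2(y^2-1)^3}{(1+y^2)^6}\,dy=0,
\]
because the substitution $y\mapsto1/y$ changes the sign of the last integral. Hence, by \eqref{near0},
\[
|\langle\dot Lf,f\rangle|\lesssim\int_0^\infty q_\ep|f^2-b^2Z_\ep^2|\,dz\lesssim m^2\int_0^1q_\ep z^{\frac32}\,dz+\int_1^\infty q_\ep(f^2+b^2)\,dz\lesssim\ep^{\frac12}m^2.
\]

\emph{Step 3.} Let $\zeta=1-\eta$. Integration by parts gives
\[
\|(\zeta f)'\|^2+\int_0^\infty(P-q_\ep)\zeta^2f^2\,dz=\langle Lf,\zeta^2f\rangle+\|\zeta'f\|^2.
\]
As $q_\ep\lesssim1$ on the support of $\zeta$, we obtain $\|z\zeta f\|\lesssim m$.

Suppose that the bound $\|f\|\lesssim\|Lf\|$ fails for small $\ep$. Then there are $\ep_n\to0$ and $f_n\in\mathcal D$ with $\|f_n\|=1$ and $\|L_nf_n\|\to0$, where $L_n=-\pp_z^2+P-q_{\ep_n}$. The functions $f_n$ are bounded in $L^\infty(0,1)$ by Step 1, and in $H^2_{loc}(0,\infty)$ by the equation. The norms $\|z\zeta f_n\|$ are bounded too. So a subsequence converges in $L^2(0,\infty)$, and locally uniformly in $(0,\infty)$, to a solution of $f_*''=Pf_*$ with $\|f_*\|=1$. We may assume that the corresponding numbers $b_n$ converge to some $b_*$. Then \eqref{near0} gives $|f_*-b_*|\lesssim z^{\frac32}$ on $(0,1)$, and so $f_*'(0)=0$.

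The even extension of $f_*$ is thus an eigenfunction of $-\pp_z^2+\frac{z^2}{16}-\frac14$ in $L^2(\R)$ with eigenvalue $\gamma$. The even eigenfunctions of this operator are the multiples of $e^{-z^2/8}H_{2j}(z/2)$, with eigenvalues $j=0,1,2,\dots$ This contradicts $\gamma\notin\Z$.
\end{proof}

\end{document}
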